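\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tN}{\widetilde{N}}
\DeclareMathOperator{\slope}{slope}

\begin{document}

\title[Affine geometry in nonpositive curvature]{The fundamental theorem of affine geometry in nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shulkin and Van Limbeek asked whether a bijection of a closed nonpositively curved manifold that maps geodesics onto geodesics must be affine, and proved this for flat tori. We prove it for every closed nonpositively curved manifold whose fundamental group is not Gromov hyperbolic. More generally, we prove it in finite volume whenever the universal cover contains a flat strip or a totally geodesic hyperbolic plane, and so for all locally symmetric examples. No regularity of the bijection is assumed. On an arbitrary closed nonpositively curved manifold, we show that such a bijection is affine as soon as it is measurable along one geodesic segment.
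\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
For $n\geq 2$, a bijection of $\bbR^n$ that sends lines onto lines is affine. This is the Fundamental Theorem of Affine Geometry (FTAG), which originates in the work of Von Staudt \cite{Sta} and Darboux \cite{Dar}. It says that the incidence of points and lines determines the topology, the smooth structure and the connection. There are analogues for hyperbolic space \cite{Jef}, for strictly convex Hilbert geometries \cite{RC}, and for the Thurston geometries \cite{DLN}.

Shulkin and Van Limbeek \cite{SvL} took up the problem for compact quotients. They proved the FTAG for flat tori and posed the following problem.

\begin{ques}[{\cite[Question 1.7]{SvL}}]\label{q:main}
Let $M$ be a closed nonpositively curved manifold of dimension at least two. Is every bijection of $M$ that maps geodesics onto geodesics an affine diffeomorphism?
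\end{ques}

Here a \emph{geodesic} is the image of a complete nonconstant geodesic, regarded as a set, and \emph{affine} means preserving the Levi-Civita connection. We call a bijection $f:M\to N$ a \emph{collineation} if the image of each geodesic is a geodesic. Nothing is assumed about $f^{-1}$.

Since \cite{SvL}, collineations have been classified for the flat cylinder \cite{DLN}. They have also been classified for compact hyperbolic surfaces with nonempty geodesic boundary, assuming that the inverse is a collineation too \cite{LY,Yan}. Partial results for closed convex projective surfaces are in \cite{RC}. These arguments depend on the intersection patterns of special geodesics in one locally homogeneous geometry. We know of no earlier positive result for a closed Riemannian manifold of nonconstant curvature. Our main result needs only a hypothesis on the fundamental group.

\begin{thm}\label{thm:main}
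Let $M$ be a closed nonpositively curved manifold of dimension at least two whose fundamental group is not Gromov hyperbolic. Then every collineation of $M$ is an affine diffeomorphism.
\end{thm}

This covers every nonpositively curved metric on a closed manifold whose fundamental group contains $\mathbb Z^2$. Examples are products, higher rank manifolds, and the nonpositively curved graph manifolds. What the proof really uses is a thin piece of constant curvature along one geodesic.

\begin{dfn}
A geodesic $\gamma:\bbR\to M$ \emph{lies in a ribbon} if each $t\in\bbR$ has a neighborhood that $\gamma$ maps into an embedded totally geodesic surface of constant curvature. These surfaces need not be complete.
\end{dfn}

A diffeomorphism is \emph{projective} if it maps geodesic arcs to geodesic arcs.

\begin{thm}\label{thm:ribbon}
Let $M$ and $N$ be complete nonpositively curved manifolds of the same dimension $n\geq 2$, and let $f:M\to N$ be a collineation. Suppose that $M$ has finite volume or is real analytic, and that one of the following holds:
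\begin{enumerate}[(i)]
\item some geodesic of $M$ lies in a ribbon;
\item for some geodesic $e:\bbR\to M$, the map $f\circ e$ has continuous restriction to a compact set of positive measure.
\end{enumerate}
Then $f$ is a projective diffeomorphism. If $M$ has finite volume, then $f$ is affine.
\end{thm}

\begin{cor}\label{cor:examples}
Let $M$ be a complete nonpositively curved manifold of finite volume and dimension at least two. Every collineation of $M$ is affine in each of the following cases:
\begin{enumerate}[(i)]
\item the universal cover contains two distinct geodesics at finite Hausdorff distance;
\item the universal cover contains a totally geodesic hyperbolic plane;
\item $M$ is locally symmetric.
\end{enumerate}
\end{cor}

For maps that are measurable on all of $M$, no hypothesis beyond completeness and the sign of the curvature is needed.

\begin{thm}\label{thm:meas}
Let $M$ and $N$ be complete nonpositively curved manifolds of the same dimension $n\geq 2$. A collineation $M\to N$ that is Lebesgue measurable or Baire measurable is a projective diffeomorphism. If $M$ has finite volume, it is affine.
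\end{thm}

\begin{rmk}
Some hypothesis on the curvature is necessary. On the round sphere, exchanging two antipodal points and fixing all other points gives a discontinuous Borel collineation (cf.\ \cite{Jef}).
\end{rmk}

\begin{rmk}
We do not settle Question \ref{q:main} for every $M$. By Theorems \ref{thm:main} and \ref{thm:ribbon} and Lusin's theorem, a counterexample must satisfy three conditions: $\pi_1(M)$ is Gromov hyperbolic, no geodesic lies in a ribbon, and the map is nonmeasurable on every geodesic segment. We make no claim about that situation.
\end{rmk}

Much more is known about collineations that are assumed to be regular. Brickell \cite{Bri} proved the differentiability of geodesic-preserving homeomorphisms. Smooth projective maps are the subject of the rigidity theorems of Matveev \cite{Mat03,Mat07} and Zeghib \cite{Zeg}. The difficulty in Question \ref{q:main} is to obtain any regularity at all.

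\subsection{Outline of the proof}
Two points of $M$ are joined by countably many geodesics. So a construction by joins and intersections determines a value of $f$ only up to countably many possibilities. We keep this ambiguity throughout, and call a set \emph{tame} if on it the graph of $f$ is covered by countably many Borel graphs. Section \ref{sec:tame} contains the basic facts about tame sets.

In Section \ref{sec:ribbon} we show that a ribbon produces a tame set of positive length on a geodesic. Inside the ribbon, addition and multiplication by scalars are incidence constructions. Their images under $f$ are governed by smooth maps of $N$. Differentiating these maps at a generic point embeds the projective plane over a countable real closed field into $\bbR\bbP^2$. The embedding must be linear, and this recovers a point from its image. Linearizing dependence by differentials is Ingleton's method for algebraic matroids \cite{Ing}, and projective planes of this kind were studied by Evans and Hrushovski \cite{EH}.

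In Section \ref{sec:spread} we use Sard's theorem to spread tameness from one geodesic to an open set. In Section \ref{sec:smooth} we remove the countable ambiguity by a category argument, and show that $f$ is a diffeomorphism. Section \ref{sec:end} completes the proofs.

\subsection{Notation}
Manifolds are smooth, connected and without boundary. From now on, $M$ and $N$ are complete nonpositively curved manifolds of dimension $n\geq2$, and $f:M\to N$ is a collineation. Both universal coverings $\tM\to M$ and $\tN\to N$ are written $\pi$. A \emph{line} is a geodesic of $\tM$ or $\tN$. Two distinct points of either cover lie on a unique line.

A \emph{small ball} is an open ball of radius less than the injectivity radius at its center. We identify it with one of its lifts. Its \emph{chords} are its nonempty intersections with lines, and points of it are \emph{collinear} if they lie on one chord. Finite sets count as countable.

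We use three standard facts from \cite{Kec}. The first is the Kuratowski--Ulam theorem: a Borel subset of a product of Polish spaces is comeager if and only if comeager many of its slices are comeager. The second is that a Baire measurable map has continuous restriction to a dense $G_\delta$ set. The third is the Jankov--von Neumann theorem, which implies that a Borel relation with nonempty slices has a Baire measurable selection.

\section{Tame sets}\label{sec:tame}

This section sets up the constructions that $f$ respects up to countable ambiguity. Since the deck groups are countable and lines meet at most once, we have the following.

\begin{lem}\label{lem:count}
In $M$ and in $N$:
\begin{enumerate}[(i)]
\item two distinct points lie on only countably many geodesics;
\item two distinct geodesics have only countably many common points;
\item a geodesic meets a small ball in a union of countably many chords.\qed
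\end{enumerate}
\end{lem}

Hence for a chord $\ell$ of a small ball in $M$, there is a unique geodesic $\ell^*\subseteq N$ containing $f(\ell)$. The map $\ell\mapsto\ell^*$ is countable-to-one.

\begin{lem}\label{lem:cross}
There is a countable family $\mathcal X$ of smooth maps from open subsets of $N^4$ to $N$ with the following property. Let $\gamma\neq\gamma'$ be geodesics, let $y_1\neq y_2$ lie on $\gamma$, let $y_3\neq y_4$ lie on $\gamma'$, and let $z\in\gamma\cap\gamma'$. Then $z=X(y_1,y_2,y_3,y_4)$ for some $X\in\mathcal X$.
\end{lem}

\begin{proof}
Lift $\gamma$ and $\gamma'$ to distinct lines through a lift of $z$, and lift the points $y_i$ to these lines. For $y\in\tN^4$, let $c_y,c'_y:\bbR\to\tN$ be the constant speed geodesics with values $y_1,y_2$ and $y_3,y_4$, respectively, at times $0,1$. Consider the triples $(y,u,v)$ for which $c_y$ and $c'_y$ parametrize distinct lines and $c_y(u)=c'_y(v)$.

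At such a triple, the function $(u,v)\mapsto d(c_y(u),c'_y(v))^2$ has a nondegenerate minimum. By the implicit function theorem, the nearby critical points form the graph of a smooth map $y\mapsto(u(y),v(y))$. Countably many of these graphs contain all the triples under consideration. The maps $y\mapsto \pi(c_y(u(y)))$, composed with countably many local sections of $\pi$, form the required family.
\end{proof}

\begin{dfn}
A set $A\subseteq M$ is \emph{tame} if there are Borel maps $g_1,g_2,\ldots:M\to N$ such that $f(x)\in\{g_1(x),g_2(x),\ldots\}$ for every $x\in A$.
\end{dfn}

The set of points at which $f=g_i$ is not assumed to be measurable. It is enough to define the $g_i$ on Borel subsets of $M$, since they can be extended by constants.

\begin{lem}\label{lem:fill}
Let $B\subseteq M$ be a small ball, $A\subseteq B$ a tame Borel set, and $U\subseteq B$ an open set. Suppose that each point of $U$ lies on uncountably many chords that contain at least two points of $A$. Then $U$ has a tame comeager subset.
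\end{lem}

\begin{proof}
By Lemma \ref{lem:count}(iii), for each $x\in U$ there are $a_1\neq a_2$ and $a_3\neq a_4$ in $A$ such that the chords $a_1a_2$ and $a_3a_4$ contain $x$ and lie on distinct geodesics. This is a Borel condition on $(x,a_1,\dots,a_4)$. So we can choose the $a_j$ as continuous functions of $x$ on a dense $G_\delta$ subset of $U$. On this subset, Lemma \ref{lem:cross} shows that $f(x)$ is one of the points
\[X\bigl(g_{i_1}(a_1(x)),\dots,g_{i_4}(a_4(x))\bigr),\qquad X\in\mathcal X,\]
where the maps $g_i$ witness the tameness of $A$.
\end{proof}

\section{Ribbons: Tameness on a geodesic}\label{sec:ribbon}

In this section we extract the first regularity from incidence alone.

\begin{prop}\label{prop:ribbon}
Suppose that some geodesic of $M$ lies in a ribbon. Then there are a unit speed geodesic $e:\bbR\to M$ and a Borel set $T\subseteq\bbR$ of positive measure such that $e(T)$ is tame.
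\end{prop}

Let $\gamma:\bbR\to M$ lie in a ribbon. Let $\eta:\bbR\to N$ be a unit speed parametrization of the geodesic $E=f(\gamma(\bbR))$. There is $t_0\in\bbR$ such that $\eta^{-1}(f(\gamma(I)))$ is nonmeager for every open interval $I\ni t_0$. Otherwise countably many meager sets of this form would cover $\bbR$.

Put $o=\gamma(t_0)$. Take a convex disc $D$ around $o$ in a totally geodesic surface of constant curvature that contains $\gamma$ near $t_0$, with $D$ inside a small ball. Using the Euclidean or the Klein model, identify $D$ with a convex open subset of $\bbR\bbP^2$ so that geodesic arcs are line segments. Let $L$ be the projective line that contains the arc of $\gamma$ through $o$.

Choose distinct points $a,b\in D$ on the same side of $L$ and not collinear with $o$. Let $c$ be the harmonic conjugate of $ab\cap L$ with respect to $a$ and $b$. It lies on the segment of $D$ between $a$ and $b$. Take the line $ab$ as the line at infinity. We can then choose affine coordinates $(x,y)$ in which $o=(0,0)$ and $L=\{x=y\}$, and in which the lines through $a$, $b$ and $c$ are the level sets of $x$, $y$ and $x+y$. After rescaling, $[-1,1]^2\subseteq D$. Write
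\[\theta(x)=f(x,x)\in E\qquad(|x|\leq1).\]
By the choice of $t_0$, the set
\[S=\eta^{-1}\bigl(\theta((-1,1))\bigr)\subseteq\bbR\]
is nonmeager. For $\lambda\neq0$, put $r_\lambda=f(1,\lambda)$ if $|\lambda|\leq1$, and $r_\lambda=f(1/\lambda,1)$ otherwise.

\begin{claim}\label{cl:ops}
There are countable families $\mathcal A$ and $\mathcal M$ of smooth maps from open subsets of $N^2$ to $N$, and countable sets $Z_\lambda\subseteq\bbR$ for $\lambda\in\bbR$, with the following properties.
\begin{enumerate}[(i)]
\item If $x,y\in[-1,1]$ and $x,\frac{x+y}2\notin Z_0$, then $\theta\bigl(\frac{x+y}2\bigr)=\alpha(\theta(x),\theta(y))$ for some $\alpha\in\mathcal A$.
\item If $\lambda\neq0$, $x,\lambda x\in[-1,1]$, $x\notin Z_\lambda$ and $\lambda x\notin Z_0$, then $\theta(\lambda x)=\mu(r_\lambda,\theta(x))$ for some $\mu\in\mathcal M$.
\end{enumerate}
\end{claim}

\begin{proof}
Each line of $D$ is mapped by $f$ into a unique geodesic of $N$, and this assignment is countable-to-one. Let $V_x$, $H_x$ and $A_x$ be the geodesics assigned to the lines joining $(x,x)$ to $a$, $b$ and $c$. Let $R_\lambda$ be the geodesic assigned to the line $y=\lambda x$. Let $Z_0$ be the set of $x$ for which $f(b)\in V_x$, or $H_x=E$, or $A_x=E$. For $\lambda\neq0$, let $Z_\lambda$ be the set of $x$ for which $V_x=R_\lambda$. These sets are countable by Lemma \ref{lem:count}.

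In case (i), apply Lemma \ref{lem:cross} to the pairs $V_x\neq H_y$ and $A_{(x+y)/2}\neq E$. This gives $X,X'\in\mathcal X$ with
\begin{align*}
f(x,y)&=X\bigl(f(a),\theta(x),f(b),\theta(y)\bigr),\\
\theta\bigl(\tfrac{x+y}2\bigr)&=X'\bigl(f(c),f(x,y),\theta(0),\theta(1)\bigr).
\end{align*}
In case (ii), apply it to the pairs $V_x\neq R_\lambda$ and $H_{\lambda x}\neq E$. This gives $X,X'\in\mathcal X$ with
\begin{align*}
f(x,\lambda x)&=X\bigl(f(a),\theta(x),\theta(0),r_\lambda\bigr),\\
\theta(\lambda x)&=X'\bigl(f(b),f(x,\lambda x),\theta(0),\theta(1)\bigr).
\end{align*}
Let $\mathcal A$ and $\mathcal M$ consist of all compositions of these two forms.
\end{proof}

We next define a countable family of real functions, from which $\lambda$ will be recovered. Let $\nu:\bbR\to N$ be a unit speed parametrization of $V_1$. For a smooth map $F$ of the variables $(s_1,s_2)$ into $N$, put
\[\slope F=\frac{\langle\partial_2F,\partial_1F\rangle}{|\partial_1F|^2}\]
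wherever $\partial_1F\neq0$. For $\alpha,\alpha'\in\mathcal A$ and $\mu\in\mathcal M$, define
\begin{equation}\label{eq:C}
C(\rho,s_1,s_2)=\frac{\slope\,\alpha'\bigl(\eta(s_1),\mu(\nu(\rho),\eta(s_2))\bigr)}{\slope\,\alpha\bigl(\eta(s_1),\eta(s_2)\bigr)}.
\end{equation}
This is a smooth function on the open subset of $\bbR^3$ where the expression makes sense. Let $\mathcal C$ be the countable family of these functions.

\begin{claim}\label{cl:recover}
Let $0<\lambda<1$, and choose $\rho$ with $f(1,\lambda)=\nu(\rho)$. Then $\lambda=C(\rho,s_1,s_2)$ for some $C\in\mathcal C$ and some $s_1,s_2\in\bbQ$.
\end{claim}

\begin{proof}
Let $K$ be the field of real numbers that are algebraic over $\bbQ(\lambda)$. It is countable and real closed. Let $Z\subseteq\bbR$ be the $K$-linear span of $\bigcup_{\kappa\in K}Z_\kappa$, which is countable.

\smallskip
\emph{Step 1: Generic parameters.} Start with the three maps $s\mapsto\eta(s_i)$ from $\bbR^3$ to $N$. Apply repeatedly the maps $\alpha\in\mathcal A$ and $\mu(r_\kappa,\cdot)$, where $\mu\in\mathcal M$ and $\kappa\in K^\times$. This produces a countable family $\mathcal T$ of smooth maps from open subsets of $\bbR^3$ to $N$. Consider the following countably many subsets of $\bbR^3$:
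\begin{equation}\label{eq:list}
\{F=F'\},\qquad F^{-1}\bigl(\eta([-m,m])\bigr),\qquad\{s: C(\rho,s_1,s_2)=\lambda\},
\end{equation}
where $F,F'\in\mathcal T$, $m\geq1$ is an integer, and $C\in\mathcal C$. Call $s$ \emph{generic} if it is an interior point of each of these sets that contains it. The sets are locally closed, so the generic points form a comeager set.

We can find a generic $s$, and numbers $t_1,t_2,t_3\in(-1,1)$ that are $K$-linearly independent modulo $Z$, such that $\theta(t_i)=\eta(s_i)$. To do so, choose $s_1,s_2,s_3\in S$ one after another. At each stage the Kuratowski--Ulam theorem excludes a meager set of values, and linear independence excludes a countable set. This is possible because $S$ is nonmeager.

\smallskip
\emph{Step 2: Differentials.} Put $\Lambda=Kt_1+Kt_2+Kt_3$. No nonzero element of $\Lambda$ lies in $Z$, so Claim \ref{cl:ops} applies to all nonzero elements of $\Lambda\cap[-1,1]$. Each such element $u$ is obtained from the $t_i$ by taking $K$-multiples and midpoints, without passing through $0$ or leaving $[-1,1]$. Hence $\theta(u)=F_u(s)$ for some $F_u\in\mathcal T$.

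Since $s$ is generic, the germ of $F_u$ at $s$ depends only on $u$. For the same reason, $F_u$ maps a neighborhood of $s$ into a compact arc of $\eta$, so $d_sF_u$ has rank at most one. Let
\[W(u)\subseteq(\bbR^3)^*\]
be the image of the transpose of $d_sF_u$. Thus $\dim W(u)\leq1$ and $W(t_i)=\bbR\,ds_i$.

By Claim \ref{cl:ops}(ii) and the chain rule, $W(\kappa u)\subseteq W(u)$ whenever $\kappa\in K^\times$ and both spaces are defined. By symmetry they are equal. So $W$ is a well-defined function on the projective plane $\bbP(\Lambda)$ over $K$. Using Claim \ref{cl:ops}(i) as well, we get
\[W(u'')\subseteq W(u)+W(u')\qquad\text{whenever }u''\in Ku+Ku'.\]
If $u_1,u_2,u_3$ is a basis of $\Lambda$, it follows that $W(u_1)+W(u_2)+W(u_3)$ contains every $ds_i$. Therefore each $W(u)$ is one-dimensional, and
\[W:\bbP(\Lambda)\to\bbP\bigl((\bbR^3)^*\bigr)\]
maps collinear triples to collinear triples and noncollinear triples to noncollinear triples.

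\smallskip
\emph{Step 3: Linearity.} By the fundamental theorem of projective geometry, in its form for maps that need not be onto \cite{Fau}, such a map is induced by a map $w:\Lambda\to(\bbR^3)^*$ that is semilinear with respect to a field embedding $K\to\bbR$. The positive elements of $K$ are squares, so this embedding preserves order. It is therefore the inclusion, and $w$ is $K$-linear.

Write $w(t_i)=c_i\,ds_i$, where $c_i\neq0$. Then
\begin{equation}\label{eq:W}
\begin{aligned}
W(t_1+t_2)&=\bbR(c_1\,ds_1+c_2\,ds_2),\\
W(t_1+\lambda t_2)&=\bbR(c_1\,ds_1+\lambda c_2\,ds_2).
\end{aligned}
\end{equation}
By Claim \ref{cl:ops}, and since $r_\lambda=\nu(\rho)$, the germs $F_{(t_1+t_2)/2}$ and $F_{(t_1+\lambda t_2)/2}$ have the form of the maps in the denominator and the numerator of \eqref{eq:C}. By \eqref{eq:W}, their slopes at $s$ are $c_2/c_1$ and $\lambda c_2/c_1$. Hence $C(\rho,s_1,s_2)=\lambda$ for some $C\in\mathcal C$. The last family of sets in \eqref{eq:list} shows that this equation holds on a neighborhood of $s$, and so at a rational point.
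\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ribbon}]
The functions $C(\cdot,s_1,s_2)$, with $C\in\mathcal C$ and $s_1,s_2\in\bbQ$, form a countable family of smooth functions of one variable. Choose countably many local inverses $\psi_j$ of these functions, in such a way that they account for every regular point. By Sard's theorem, the common regular values $\lambda\in(0,1)$ form a Borel set of full measure. For each of them, Claim \ref{cl:recover} gives
\[f(1,\lambda)=\nu(\psi_j(\lambda))\]
for some $j$. So the geodesic arc $\{1\}\times(0,1)$ has a tame Borel subset of full measure.
\end{proof}

\section{From a geodesic to an open set}\label{sec:spread}

Our next aim is the following statement.

\begin{prop}\label{prop:spread}
Suppose that $M$ has finite volume or is real analytic. Suppose that $e(T)$ is tame, where $e:\bbR\to M$ is a unit speed geodesic and $T\subseteq\bbR$ is a Borel set of positive measure. Then some nonempty open subset of $M$ has a tame comeager subset.
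\end{prop}

We first construct coordinates that are defined by incidence. They will be used again in Section \ref{sec:smooth}. Let $e$ be a unit speed line in $\tM$, and put $o=e(0)$. For a tuple $P=(p_1,\dots,p_{n-1})$ of points of $\tM$, put $\xi_k=\exp_o^{-1}(p_k)$ and consider the covector
\[\omega_P=\det(\,\cdot\,,\xi_1,\dots,\xi_{n-1})\in T_o^*\tM.\]
Suppose that $\omega_P(e'(0))\neq0$. Given small numbers $t,s_1,\dots,s_{n-1}$, define a \emph{$P$-chain} $x_0,\dots,x_{n-1}$ as follows: $x_0=e(t)$, and $x_k$ is obtained by moving $x_{k-1}$ a signed distance $s_k$ towards $p_k$.

By the inverse function theorem, $(t,s_1,\dots,s_{n-1})\mapsto x_{n-1}$ is a diffeomorphism from a neighborhood of $0$ to a neighborhood of $o$. Let $\tau_P$ be the first component of its inverse. Then
\[\tau_P(e(t))=t,\qquad d_o\tau_P=\omega_P/\omega_P(e'(0)).\]

Say that $n$ or $n+1$ tuples $P_i$ are \emph{in general position} if each $\omega_{P_i}(e'(0))$ is nonzero and any $n$ of the covectors $\omega_{P_i}$ are linearly independent. This is the nonvanishing of a nonzero polynomial in the vectors $\xi$, which is homogeneous in each of them separately. For tuples in general position, any $n$ of the functions $\tau_{P_i}$ form a chart near $o$.

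We will need tuples that are in general position in $\tM$ and whose images avoid a given null set. As $f$ is not known to be measurable, this requires an argument.

\begin{lem}\label{lem:position}
Suppose that $M$ has finite volume or is real analytic. Let $Q\subseteq N$ be a Borel set of full measure, and let $\Delta$ be a nonzero homogeneous polynomial on $T_o\tM$. Then there is a vector $\xi$ with $\Delta(\xi)\neq0$ and $f(\pi(\exp_o\xi))\in Q$.
\end{lem}

\begin{proof}
Suppose that $M$ has finite volume, and fix any $p\in f^{-1}(Q)$. By Poincar\'e recurrence, recurrent vectors are dense in the unit tangent bundle. The endpoint at infinity of a lift of a recurrent ray is a limit of lifts of $p$. So the lifts of $p$ accumulate on the whole sphere at infinity, and their directions from $o$ are dense. One of these lifts gives the required $\xi$.

Now suppose that $M$ is real analytic and that the lemma fails. Then $f^{-1}(Q)\subseteq\pi(\Sigma)$, where $\Sigma=\exp_o\{\Delta=0\}$. Since $\pi(\Sigma)$ is null, we can choose $z\notin\pi(\Sigma)$. No lift of a geodesic through $z$ is contained in $\Sigma$. By analyticity, each such lift meets $\Sigma$ in a countable set. Hence the images under $f$ of the geodesics through $z$ each meet $Q$ in a countable set, and they cover $N$. But in polar coordinates at $f(z)$, the directions of geodesics that meet $Q$ in a countable set form a null set. So these geodesics cannot cover $N$.
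\end{proof}

We now turn to chains in $N$. Let $z=(z^1,\dots,z^n)\in N^n$ and $q=(q^i_k)\in N^{n(n-1)}$, where $1\leq i\leq n$ and $1\leq k\leq n-1$. Say that $y\in N$ is \emph{reached from $(z,q)$} if for each $i$ there are points
\[z^i=z^i_0,\ z^i_1,\ \dots,\ z^i_{n-1}=y\]
such that, for every $k$, the points $z^i_{k-1}$ and $z^i_k$ are distinct and lie on a common geodesic with $q^i_k$.

\begin{lem}\label{lem:sard}
There are a Borel set $\Sigma\subseteq N^n\times N^{n(n-1)}$ and countably many smooth maps $Y_m$ from open subsets of $N^n\times N^{n(n-1)}$ to $N$ such that:
\begin{enumerate}[(i)]
\item for every $z$, the set $\{q:(z,q)\in\Sigma\}$ is null;
\item if $(z,q)\notin\Sigma$ and $y$ is reached from $(z,q)$, then $y=Y_m(z,q)$ for some $m$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal Z$ be the space of families $(c^i_k,u^i_k)$ of the following kind. Each $c^i_k:\bbR\to N$ is a geodesic of constant, possibly zero, speed, and each $u^i_k$ is a real number. We require that $c^i_k(1)=c^i_{k+1}(0)$, and that $y=c^i_{n-1}(1)$ does not depend on $i$.

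By the Cartan--Hadamard theorem, $c\mapsto(c(0),c(1))$ is a covering map $TN\to N\times N$. So $\mathcal Z$ is a second countable smooth manifold, possibly disconnected. It is locally parametrized by the $n$ points $z^i=c^i_1(0)$, the $n(n-2)$ intermediate points, the point $y$, and the numbers $u^i_k$. Its dimension is
\[n^2+n^2(n-2)+n+n(n-1)=n^3.\]
Thus the map
\[\Psi:\mathcal Z\to N^n\times N^{n(n-1)},\qquad(c^i_k,u^i_k)\mapsto\bigl(z,(c^i_k(u^i_k))\bigr),\]
is a smooth map between manifolds of the same dimension. Let $\Sigma$ be its set of critical values, which is $\sigma$-compact.

The map $z:\mathcal Z\to N^n$ is a submersion. So a point is critical for $\Psi$ exactly when it is critical for the restriction of $\Psi$ to its $z$-fiber. Sard's theorem on each fiber gives (i). The regular points are covered by countably many open sets on which $\Psi$ is a diffeomorphism. Composing the inverses with the coordinate $y$ gives maps $Y_m$ that satisfy (ii).
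\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:spread}]
We may assume that $0$ is a density point of $T$. Let the maps $g_j$ witness the tameness of $e(T)$. For $q\in N^{n(n-1)}$, let $\mathcal N_q$ be the set of $t\in\bbR^n$ such that
\[\bigl(g_{j_1}(e(t_1)),\dots,g_{j_n}(e(t_n)),q\bigr)\in\Sigma\]
for some indices $j_1,\dots,j_n$. This condition is Borel in $(t,q)$. By Lemma \ref{lem:sard}(i) and Fubini's theorem, $\mathcal N_q$ is null for almost every $q$.

Lift $e$ to $\tM$ and put $o=e(0)$. There are tuples $P_i=(p^i_1,\dots,p^i_{n-1})$, for $1\leq i\leq n$, that are in general position and for which the point $q=(f(\pi(p^i_k)))$ has $\mathcal N_q$ null. To find them, choose the points $p^i_k$ one at a time using Lemma \ref{lem:position}. At each stage we require that the general position polynomial remain nonzero as a polynomial in the remaining variables, and that almost every completion of $q$ have $\mathcal N_q$ null.

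Let $\tau=(\tau_{P_1},\dots,\tau_{P_n})$. Choose a small ball $B$ centered at $o$ on which $\tau$ is a chart, and such that all chains ending in $B$ stay in one small ball. Let $A$ be the set of $x\in B$ such that $\tau(x)\in T^n\setminus\mathcal N_q$ and such that consecutive points are distinct in each of the $n$ chains ending at $x$. Then $A$ is Borel, and it differs from $\tau^{-1}(T^n)$ by a null set.

Let $x\in A$. Applying $f\circ\pi$ to the chains ending at $x$, we see that $f(x)$ is reached from $(z,q)$, where $z^i=f(e(\tau_{P_i}(x)))$. Each $z^i$ equals $g_{j_i}(e(\tau_{P_i}(x)))$ for some $j_i$. Hence $(z,q)\notin\Sigma$, and $f(x)=Y_m(z,q)$ for some $m$. Therefore $A$ is tame.

It remains to apply Lemma \ref{lem:fill}. Choose $\delta>0$ such that $e([-2\delta,2\delta])\subseteq B$ and $[-2\delta,2\delta]\setminus T$ has measure less than $\delta/2n$. Let $\gamma_v$ be the geodesic with unit initial vector $v$. If $v$ is close to $e'(0)$, then each function $\tau_{P_i}\circ\gamma_v$ is $C^1$-close to the identity on $[-\delta,\delta]$. In particular it has derivative at least $1/2$ and takes values in $[-2\delta,2\delta]$. So the set of $u\in[-\delta,\delta]$ with $\tau(\gamma_v(u))\notin T^n$ has measure at most $\delta$.

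For every point $x$, almost every chord through $x$ meets a given null set in a set of length zero. It follows that every $x$ near $o$ lies on uncountably many chords that meet $A$ in a set of positive length. Lemma \ref{lem:fill} finishes the proof.
\end{proof}

\section{Tame collineations are smooth}\label{sec:smooth}

We now remove the countable ambiguity. No hypothesis on volume or analyticity is needed here.

\begin{prop}\label{prop:smooth}
If some nonempty open subset of $M$ has a tame comeager subset, then $f$ is a projective diffeomorphism.
\end{prop}

We begin with two lemmas. The first is a variant of Brickell's theorem \cite{Bri} in which only an open set of lines is used. Its proof is a regularity argument of a kind familiar for functional equations \cite{Jar}.

\begin{lem}\label{lem:brickell}
Let $U\subseteq\tM$ be an open ball, $o\in U$, and $h:U\to\tN$ a continuous injection. Let $\mathcal W$ be an open set of lines, one of which passes through $o$. Suppose that $h(\ell\cap U)$ lies on a line for every $\ell\in\mathcal W$. Then $h$ is a diffeomorphism near $o$.
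\end{lem}

\begin{proof}
By invariance of domain, $h$ is a homeomorphism onto an open set. Let $e$ be a unit speed parametrization of a line of $\mathcal W$ with $e(0)=o$. Write $h(e(t))=\bar e(\sigma(t))$, where $\bar e$ is a unit speed line and $\sigma(0)=0$. The function $\sigma$ is continuous and strictly monotone.

Let $\Omega$ be the nonempty open set of $p\in U\setminus\{o\}$ for which the line $op$ is in $\mathcal W$. General position is an open and dense condition. So there are tuples $P_0,\dots,P_n$ of points of $\Omega$ that are in general position with respect to $e$, and whose images under $h$ are in general position with respect to $\bar e$. Write $\tau_i=\tau_{P_i}$ and $\bar\tau_i=\tau_{h(P_i)}$.

A $P_i$-chain close to $o$ uses only lines of $\mathcal W$. Hence $h$ maps it to an $h(P_i)$-chain close to $h(o)$, and
\begin{equation}\label{eq:conj}
\bar\tau_i\circ h=\sigma\circ\tau_i\qquad\text{near }o.
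\end{equation}
It therefore suffices to show that $\sigma$ and $\sigma^{-1}$ are smooth near $0$.

By general position, $\tau_0=G(\tau_1,\dots,\tau_n)$ and $\bar\tau_0=\bar G(\bar\tau_1,\dots,\bar\tau_n)$. Here $G$ and $\bar G$ are smooth, and all their first partial derivatives at $0$ are nonzero. Set all variables but the first two equal to $0$. Then \eqref{eq:conj} gives
\begin{equation}\label{eq:func}
\sigma(G(t,u))=\bar G(\sigma(t),\sigma(u))
\end{equation}
for small $t$ and $u$.

Since $\sigma$ is monotone, we can fix an arbitrarily small $t_1$ at which it is differentiable. Let $u(\cdot)$ and $\bar u(\cdot)$ be the smooth inverses of $G(t_1,\cdot)$ and $\bar G(\sigma(t_1),\cdot)$. They are defined near $0$, and $\sigma(u(w))=\bar u(\sigma(w))$. Vary $t$ near $t_1$ in \eqref{eq:func}, keeping the second variable equal to $u(w)$. This shows that $\sigma$ is differentiable at every $w$ near $0$, with
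\[\sigma'(w)=\sigma'(t_1)\,\frac{\partial_1\bar G\bigl(\sigma(t_1),\bar u(\sigma(w))\bigr)}{\partial_1G(t_1,u(w))}.\]
So $\sigma$ solves a smooth ordinary differential equation, and it is smooth near $0$. Equation \eqref{eq:func} is symmetric, so the same holds for $\sigma^{-1}$.
\end{proof}

\begin{lem}\label{lem:arcs}
On any open set where $f$ is a local diffeomorphism, it maps geodesic arcs to geodesic arcs.
\end{lem}

\begin{proof}
The image of an arc is a regular smooth curve contained in a geodesic, hence in a countable union of compact embedded geodesic arcs. By Baire's theorem, its geodesic curvature vanishes on a dense set of parameters, and so everywhere.
\end{proof}

For the rest of the section we assume the hypothesis of Proposition \ref{prop:smooth}. For a small ball $U$, let $\mathcal L$ be the manifold of its oriented chords, each parametrized with constant speed by $(0,1)$. A \emph{flag} is a pair $(x,\ell)$ with $x\in\ell\in\mathcal L$. The space of flags is homeomorphic both to $\mathcal L\times(0,1)$ and to $U\times S^{n-1}$, so the Kuratowski--Ulam theorem applies to both projections.

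\begin{claim}\label{cl:baire}
Some nonempty open subset of $M$ has a comeager subset on which the restriction of $f$ is continuous.
\end{claim}

\begin{proof}
Choose a small ball $U$, a dense $G_\delta$ set $G\subseteq U$, and Borel maps $g_i$ that are continuous on $G$, such that
\[f(x)\in O(x):=\{g_1(x),g_2(x),\ldots\}\qquad\text{for }x\in G.\]
There are $t_1\neq t_2$ such that $\ell(t_1),\ell(t_2)\in G$ for all $\ell$ in a comeager Borel set $\mathcal L_0\subseteq\mathcal L$. For such $\ell$, the geodesic $\ell^*$ joins a point of $O(\ell(t_1))$ to a different point of $O(\ell(t_2))$. Hence there are countably many Borel maps from $\mathcal L$ to the unit tangent bundle of $N$, with associated geodesics $\gamma_j(\ell)$, such that
\[\ell^*\in\{\gamma_1(\ell),\gamma_2(\ell),\ldots\}\qquad\text{for }\ell\in\mathcal L_0.\]

Define Borel sets of flags by
\[E_{ij}=\bigl\{(x,\ell):\gamma_j(\ell)\cap O(x)=\{g_i(x)\}\bigr\}.\]
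Borel sets have the Baire property. So there is a comeager Borel set of flags, which we call \emph{generic}, with these three properties:
\begin{itemize}
\item if $(x,\ell)$ is generic, then $x\in G$ and $\ell\in\mathcal L_0$;
\item each $E_{ij}$ meets the set of generic flags in a relatively open subset;
\item if $(x,\ell)$ is generic, then so is $(y,\ell)$ for comeager many $y\in\ell$.
\end{itemize}
Since $f(y)\in\ell^*\cap O(y)$ for a generic flag $(y,\ell)$, we have:
\begin{equation}\label{eq:single}
\text{if $(y,\ell)\in E_{ij}$ is generic and $\gamma_j(\ell)=\ell^*$, then $f(y)=g_i(y)$.}
\end{equation}

Fix $x$ such that $(x,\ell)$ is generic for comeager many chords $\ell$ through $x$, and fix $i$ with $f(x)=g_i(x)$. By Lemma \ref{lem:count}, only countably many of these chords are such that $\ell^*$ contains two distinct points of $O(x)$. Discard them, and let $\mathcal P$ be the remaining comeager set of chords through $x$. We assert that for $\ell\in\mathcal P$ and every $j$,
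\begin{equation}\label{eq:iff}
\gamma_j(\ell)=\ell^*\iff(x,\ell)\in E_{ij}.
\end{equation}
The forward implication holds by the choice of $\mathcal P$. Conversely, let $(x,\ell)\in E_{ij}$, and choose $k$ with $\gamma_k(\ell)=\ell^*$. Then $(x,\ell)\in E_{ij}\cap E_{ik}$. Hence there are uncountably many $y\in\ell$ for which $(y,\ell)$ is generic and lies in $E_{ij}\cap E_{ik}$. For these $y$, statement \eqref{eq:single} with the index $k$ gives $f(y)=g_i(y)$, and this point lies on $\gamma_j(\ell)$. So $\gamma_j(\ell)$ and $\ell^*$ have uncountably many common points, and they are equal.

Now choose $\ell_0\in\mathcal P$ and $j$ with $(x,\ell_0)\in E_{ij}$. Let $\mathcal O$ be an open neighborhood of $(x,\ell_0)$ all of whose generic flags lie in $E_{ij}$. For $y\in U\setminus\{x\}$, let $\ell_y$ be the chord oriented from $x$ to $y$. The set
\[V=\{y:(x,\ell_y)\in\mathcal O\text{ and }(y,\ell_y)\in\mathcal O\}\]
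is open and nonempty. By the Kuratowski--Ulam theorem in polar coordinates at $x$, for comeager many $y\in V$ we have that $\ell_y\in\mathcal P$ and that $(y,\ell_y)$ is generic. For such $y$, equation \eqref{eq:iff} gives $\gamma_j(\ell_y)=\ell_y^*$, and then \eqref{eq:single} gives $f(y)=g_i(y)$. Since these points lie in $G$, the claim follows.
\end{proof}

\begin{claim}\label{cl:local}
The map $f$ restricts to a diffeomorphism from some small ball onto an open subset of $N$.
\end{claim}

\begin{proof}
By Claim \ref{cl:baire}, there are a small ball $U$ and a dense $G_\delta$ set $G\subseteq U$ such that $f|_G$ is continuous. Shrinking $U$, we may assume that $f(G)$ lies in a compact subset of a small ball $B\subseteq N$. Call a chord $\ell$ of $U$ \emph{good} if $G\cap\ell$ is comeager in $\ell$. Good chords are comeager in $\mathcal L$. They are also comeager among the chords through any given point of $U$.

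If $\ell$ is good, then $f(G\cap\ell)$ is covered by the countably many chords of $B$ that lie in $\ell^*$. By Baire's theorem, there is an open interval $J\subseteq(0,1)$ with rational endpoints such that $f(G\cap\ell(J))$ is collinear. So there is one interval $J$ that works for a set of good chords that is dense in a nonempty open set $\mathcal W\subseteq\mathcal L$. Collinearity of triples in $B$ is a closed condition and $f|_G$ is continuous. It follows that
\begin{equation}\label{eq:coll}
f(G\cap\ell(J))\text{ is collinear for every }\ell\in\mathcal W.
\end{equation}

Let $U_1=\{\ell(t):\ell\in\mathcal W,\ t\in J\}$, which is open. Suppose that $x\in U_1$, that $x_k\in G$ converge to $x$, and that $f(x_k)\to y\in B$. We show that $y=f(x)$.

Let $\ell\in\mathcal W$ be any good chord with $x\in\ell(J)$, and take distinct $a,b\in G\cap\ell(J)$. Choose good chords $\ell_k\to\ell$ through $x_k$, and points $a_k,b_k\in G\cap\ell_k(J)$ that converge to $a,b$. For large $k$, the points $f(a_k)$, $f(b_k)$, $f(x_k)$ are collinear by \eqref{eq:coll}. So $y$ lies on the chord through $f(a)$ and $f(b)$. That chord contains the uncountable set $f(G\cap\ell(J))$, so it is contained in $\ell^*$. Thus $y$ and $f(x)$ both lie on $\ell^*$ for uncountably many $\ell$. By Lemma \ref{lem:count}, $y=f(x)$.

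We have shown that at each $x\in U_1$, the value $f(x)$ is the limit of $f|_G$. Since $G$ is dense, $f$ is continuous on $U_1$. By \eqref{eq:coll} and continuity, $f(\ell(J))$ is collinear for good $\ell\in\mathcal W$, and then for all $\ell\in\mathcal W$. Now apply Lemma \ref{lem:brickell} on a sufficiently small ball around a point of $U_1$.
\end{proof}

Let $U$ be the ball given by Claim \ref{cl:local}, regarded as a subset of $\tM$, and let $h:U\to\tN$ be a lift of $f|_U$. Let $\ell$ be a line that meets $U$. By Lemma \ref{lem:arcs}, $h(\ell\cap U)$ lies on a unique line $\ell'$, which depends smoothly on $\ell$. By Lemma \ref{lem:count}(ii), $\pi(\ell')=f(\pi(\ell))$.

\begin{claim}\label{cl:pencil}
For each $x\in\tM$ there is a lift $F(x)$ of $f(\pi(x))$ that lies on $\ell'$ for every line $\ell$ through $x$ that meets $U$.
\end{claim}

\begin{proof}
The unit vectors at $x$ whose open rays meet $U$ form a connected open subset $\Theta$ of the unit sphere. Take a regular smooth path $[0,1]\to\Theta$, and let $\ell_s$, $s\in[0,1]$, be the corresponding lines. For each lift $y$ of $f(\pi(x))$, the set
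\[C_y=\{s\in[0,1]:y\in\ell'_s\}\]
is closed, and these countably many sets cover $[0,1]$.

We first show that no $s_0$ is an accumulation point of two different sets $C_y$. For $s$ near $s_0$, parametrize $\ell'_s$ smoothly by geodesics $c(s,\cdot)$. Let $J$ be the normal component of the Jacobi field $\partial_sc(s_0,\cdot)$. The variation $\ell_s$ is transverse to $\ell_{s_0}$ at points other than $x$, and $h$ is a diffeomorphism. So $J$ is not identically zero. As there are no conjugate points, $J$ vanishes at most once. If $s_0$ is an accumulation point of $C_y$ and $c(s_0,u_0)=y$, then $c$ is not injective on any neighborhood of $(s_0,u_0)$. Hence $c$ is not an immersion there, and $J(u_0)=0$. This proves the assertion.

So the derived sets of the $C_y$ are pairwise disjoint closed sets, and they cover all but countably many points of $[0,1]$. Together with the remaining singletons, they partition $[0,1]$ into countably many closed sets. By Sierpi\'nski's theorem \cite{Sie}, such a partition of a continuum has only one nonempty member. Thus there is exactly one $y$ with $C_y=[0,1]$.

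Finally, fix one regular path in $\Theta$ and let $F(x)$ be the associated point $y$. This path can be extended to a regular path through any given point of $\Theta$, and the point $y$ associated with the extension is again $F(x)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
We show that $F:\tM\to\tN$ is continuous. Let $x_k\to x$. Choose $p,q\in U\setminus\{x\}$ with $h(q)\notin(xp)'$. Then $(xp)'$ and $(xq)'$ are distinct lines through $F(x)$. They have no other common point, and no common endpoint at infinity. They are the limits of the lines $(x_kp)'$ and $(x_kq)'$, both of which contain $F(x_k)$. So the only possible limit point of $F(x_k)$ in the visual compactification of $\tN$ is $F(x)$.

Since $\pi\circ F=f\circ\pi$, the map $F$ is locally injective. It sends each line $\ell$ that meets $U$ into $\ell'$. These lines form an open set, and every point of $\tM$ lies on one of them. By Lemma \ref{lem:brickell}, $F$ is a local diffeomorphism. Hence the bijection $f$ is a diffeomorphism, and it is projective by Lemma \ref{lem:arcs}.
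\end{proof}

\section{End of the proof}\label{sec:end}

It remains to pass from projective maps to affine ones. For closed $M$, this step also follows from the known fact that Killing tensors are parallel in nonpositive curvature (cf.\ \cite[Proposition 6.6]{HMS}). We give a short argument that works in finite volume.

\begin{lem}\label{lem:affine}
If $M$ has finite volume and $f$ is a projective diffeomorphism, then $f$ is affine.
\end{lem}

\begin{proof}
Let $g$ be the metric of $M$, and let $\bar g$ be the pullback of the metric of $N$. The two metrics have the same unparametrized geodesics. So their connections satisfy the classical relation \cite[\S40]{Eis}
\[\bar\nabla_XY=\nabla_XY+d\psi(X)Y+d\psi(Y)X,\qquad\psi=\frac1{2(n+1)}\log\frac{\det\bar g}{\det g}.\]
Along a $g$-geodesic $\gamma$, this gives $\frac d{dt}\bar g(\gamma',\gamma')=4\,d\psi(\gamma')\,\bar g(\gamma',\gamma')$. Hence
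\[I(v)=e^{-4\psi}\bar g(v,v)\]
is a first integral of the geodesic flow of $g$.

Write $I(v)=g(Lv,v)$ with $L$ self-adjoint. The Hamiltonian vector field of $I/2$ is invariant under the geodesic flow. So its projection $J=L\gamma'$ is a Jacobi field along each geodesic $\gamma$. Since the curvature is nonpositive,
\[(|J|^2)''\geq2|J'|^2.\]
If $\gamma$ is recurrent in both directions, then the convex function $|J|^2$ is bounded along sequences of times tending to $+\infty$ and to $-\infty$. It is therefore constant, and $J'=0$. Such geodesics are dense by Poincar\'e recurrence, so $(\nabla_vL)v=0$ for all $v$.

The tensor $g((\nabla_uL)v,w)$ is now skew in $(u,v)$ and symmetric in $(v,w)$, so it vanishes. Thus $L$ is parallel and $\det L=e^{(2-2n)\psi}$ is constant. It follows that $d\psi=0$ and $\bar\nabla=\nabla$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ribbon}]
In case (i), Proposition \ref{prop:ribbon} provides a tame set of positive length on a geodesic. In case (ii), the image under $e$ of the given compact set is such a set. By Propositions \ref{prop:spread} and \ref{prop:smooth}, $f$ is a projective diffeomorphism. The last assertion is Lemma \ref{lem:affine}.
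\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:meas}]
If $f$ is Baire measurable, then $M$ has a tame comeager subset. If $f$ is Lebesgue measurable, then a small ball $B$ has a tame Borel subset $A$ of full measure. For each point of $B$, almost every chord through that point meets $A$ in a set of full length. So $B$ has a tame comeager subset by Lemma \ref{lem:fill}. In both cases, Proposition \ref{prop:smooth} and Lemma \ref{lem:affine} apply.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
By Theorem \ref{thm:ribbon}, it is enough to find a geodesic that lies in a ribbon. In case (i), the two lines bound a totally geodesic flat strip \cite[II.2.13]{BH}, and we project its middle line to $M$. In case (ii), we project any line of the hyperbolic plane. In case (iii), either $\tM$ is Euclidean and (i) applies, or it has a factor of noncompact type. In the latter case, the $\mathfrak{sl}_2$-subalgebra associated with a restricted root yields a totally geodesic plane of constant negative curvature, and we project one of its lines.
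\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the flat plane theorem of Eberlein and Gromov \cite[III.H.1.5]{BH}, a proper cocompact CAT(0) space that is not Gromov hyperbolic contains an isometrically embedded Euclidean plane. Since $\pi_1(M)$ is not Gromov hyperbolic, this applies to $\tM$. Two parallel lines in that plane satisfy Corollary \ref{cor:examples}(i).
\end{proof}

\end{document}
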